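# Autobidders in Self-Play: Convergence, Efficiency, and the Optimal Individual Guarantee

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask what a platform can promise to each advertiser when learning algorithms with budget and return-on-investment constraints compete in repeated second-price auctions. Vanishing regret is known to be computationally out of reach. We show that the answer is *one half* of the advertiser's optimum in hindsight.

We give a decentralized algorithm with bandit feedback that never violates a constraint and has vanishing regret in a stationary environment. When all agents use it, their multipliers converge at a polynomial rate for every joint distribution of values. Up to vanishing errors, each agent obtains half of its hindsight optimum, or four fifths if it has no ROI constraint, and the liquid welfare is at least half of the optimum.

Conversely, guaranteeing every agent any constant fraction above one half is PPAD-hard, even for centralized dynamics that need not converge or bid linearly. This holds for all algorithms when the auction has personalized reserve prices. Without reserves, it holds for all algorithms that avoid dominated underbidding.

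## 1 Introduction

Many online advertisers no longer choose their own bids. An advertiser states a budget, a return-on-investment (ROI) target and a maximum bid, and an *autobidder* tries to collect as much value as these constraints allow. Against stationary competition, simple algorithms do almost as well as the best bids in hindsight (Balseiro and Gur, 2019; Feng et al., 2023). Against an adversary, no absolute constant fraction of this benchmark can be guaranteed (Balseiro and Gur, 2019; Immorlica et al., 2022).

Neither model describes a platform on which an autobidder's competitors are other autobidders. We call this environment *self-play*. Gaitonde et al. (2023) and Lucier et al. (2024) proved that suitable algorithms obtain half of the optimal liquid welfare in self-play. That is a promise to the market as a whole. As both papers point out, their regret bounds give no meaningful promise to an individual advertiser there.

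Later work explained the difficulty. The standard dynamics can cycle or be chaotic (Paes Leme et al., 2024; Anagnostides et al., 2026a). Pacing equilibria are PPAD-hard to approximate within any constant (Liu, 2026). It is even PPAD-hard for all agents to have vanishing regret at once (Yang et al., 2026). These results leave open whether self-play is any kinder to an individual advertiser than an adversary is. Can every advertiser be guaranteed a constant fraction of its hindsight optimum in every market, and if so, which constant?

**Our contributions.** We show that the constant is $1/2$.

Our algorithm satisfies the budget, ROI and bid constraints with certainty. When $n$ agents run it for $T$ rounds, the following hold with high probability (Theorem 5.3).

- The multipliers converge. Values may be arbitrarily correlated across agents, and no smoothness, monotonicity or large-market condition is needed.
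- Every agent obtains $1/2$ of the value of its best feasible *sequence* of bids in hindsight, up to an additive $\tilde O(n^{1/4}T^{11/12})$. An agent without an ROI constraint obtains $4/5$.
- In the absence of reserve prices, the liquid welfare is asymptotically at least half of the optimum.

The same algorithm has vanishing regret against stationary competition. To handle ties, the hindsight benchmark pays a vanishing markup on prices. The markup can be dropped under a Lipschitz assumption like that of Lucier et al.

We then prove that the factor $1/2$ is optimal, unless PPAD has randomized polynomial-time algorithms (Theorem 5.6). The bound applies to a central planner who knows the value distribution, correlates the agents, varies their bids over time and uses nonlinear bids. With personalized reserve prices, the planner is otherwise unrestricted. In the plain second-price auction we require that agents without a budget do not bid below their value. Such bids are dominated, and the standard algorithms never place them.

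**Our techniques.** The algorithm paces against a fictitious payment: the *geometric mean of its own bid and the price*. This quantity reacts to the agent's own multiplier at least as strongly as to all other multipliers together, so disturbances cannot grow as they pass from agent to agent. It overstates the true payment, so the true constraints hold. The agent may leave much of its budget or ROI slack unused. However, the AM–GM inequality shows that the unused slack could at most double its value.

For the lower bound, we show that any guarantee above $1/2$ forces agents to amplify price changes. An approximately optimal agent may misbehave in a constant fraction of rounds, so a single agent cannot serve as a logic gate. We use a large team of small agents as each gate. Competition within the team makes its highest bid correct in nearly every round.

**Discussion.** Our guarantee is compatible with Liu's theorem, which measures approximation by unspent budget. We measure it by the advertiser's objective. As in Lucier et al., the agents run a common algorithm supplied by the platform, and the benchmark holds the realized competing bids fixed. We treat only second-price auctions, and we do not retain their regret bound for drifting environments. We have not optimized the exponent $11/12$.

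## 2 Further Discussion of Related Work

**Online bidding.** For a single agent in a stationary environment, regret of order $\sqrt T$, up to logarithms, is attainable (Balseiro and Gur, 2019; Feng et al., 2023; Balseiro et al., 2024). We borrow from Lucier et al. (2024) the idea of tying the multiplier to the accumulated slack so that the constraints hold ex post. Our welfare proof is the charging argument of Aggarwal et al. (2019), also used by Gaitonde et al. (2023) and Lucier et al. The duality bound on the hindsight optimum is standard in these papers.

**Equilibrium analysis.** Pacing equilibria (Conitzer et al., 2022) are PPAD-hard to find under budgets (Chen et al., 2024; Chen and Li, 2025; Liu, 2026) and under ROI constraints (Li and Tang, 2024). Our gates follow Li and Tang in letting cheap input goods subsidize an output good. They follow Chen and Li in reducing from Pure-Circuit and in using auxiliary bidders as price floors.

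The closest negative result is that of Yang et al. (2026). They rule out vanishing regret for linear bidding by showing that low regret forces the multipliers to be nearly constant. A guarantee near $1/2$ does not force this, so our reduction works with time-varying bids directly. Anagnostides et al. (2026b) prove tight hardness for a different problem, finding the equilibrium with the best welfare.

**Learning dynamics.** Borgs et al. (2007) prove convergence in first-price auctions, and we use their device of perturbing bids at random. Balseiro and Gur (2019) prove convergence in second-price auctions under strong monotonicity. Paes Leme et al. (2024) study dynamics under mixtures of first- and second-price payments.

Afiouni and Kroer (2026) show that budget pacing is a contraction in markets where an agent's spending is more sensitive to its own log-multiplier than to its rivals' combined. Our Lemma 6.2 is a condition of this kind. In their work it is an assumption on the market, whereas our algorithm enforces it in every market.

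## 3 Model and Preliminaries

There are $n$ agents and $T$ rounds. In round $t$ one good arrives, with a value $v_{k,t}\in[0,1]$ and a reserve price $r_{k,t}\ge0$ for each agent $k$. The vector of values and reserves is drawn independently across rounds from an arbitrary distribution $F$.

**Auctions.** Agent $k$ sees its own value and bids $b_{k,t}\ge0$. A highest bidder is selected, with ties broken arbitrarily, and it wins if its bid meets its reserve. (These are the *lazy* reserves of Dhangwatnotai et al., 2015.) The *price* faced by agent $k$ is
$$d_{k,t}=\max\Big\{r_{k,t},\ \max_{j\ne k}b_{j,t}\Big\}.$$
The agent observes only its allocation $x_{k,t}\in\{0,1\}$ and its payment $p_{k,t}=d_{k,t}x_{k,t}$.

With zero reserves this is the plain second-price auction. With a single agent it is the *stationary environment*, where the reserve stands for the highest competing bid.

**Objective.** Agent $k$ maximizes $\mathrm{Val}_k=\sum_t v_{k,t}x_{k,t}$ under three constraints.

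- **Bid constraint:** $b_{k,t}\le\gamma_kv_{k,t}$ in every round, where $\gamma_k\ge1$.
- **ROI constraint:** $\sum_tp_{k,t}\le\mathrm{Val}_k$.
- **Budget constraint:** $\sum_tp_{k,t}\le\rho_kT$, where $\rho_k\in(0,\infty]$.

These are the constraints of Lucier et al., with their values divided by $\gamma_k$. If $\gamma_k=1$, the ROI constraint is redundant. We fix a constant $H\ge2$ with $\gamma_k\le H$ and $\rho_k\ge1/H$ for all $k$. Constants in $O(\cdot)$ depend only on $H$.

**Definition 3.1.** The *hindsight optimum with markup $\varepsilon$*, written $\mathrm{OPT}_k(\varepsilon)$, is the maximum of $\sum_tv_{k,t}y_t$ over $y\in[0,1]^T$ such that $y_t=0$ whenever $e^{\varepsilon}d_{k,t}>\gamma_kv_{k,t}$, and
$$\sum_te^{\varepsilon}d_{k,t}\,y_t\le\min\Big\{\rho_kT,\ \sum_tv_{k,t}y_t\Big\}.$$

Thus $\mathrm{OPT}_k(0)$ is at least the value of every feasible sequence of bids. We let $\varepsilon$ vanish polynomially in $T$. Without any markup, each of $n$ identical agents bidding a common maximum could be credited with all the goods.

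**Liquid welfare** of an allocation sequence $y=(y_{k,t})$ is $W(y)=\sum_kW_k(y)$, where $W_k(y)=\min\{\rho_kT,\sum_tv_{k,t}y_{k,t}\}$. Let $W^*$ be its maximum for the realized values, subject to $y\ge0$ and $\sum_ky_{k,t}\le1$. When the constraints hold, total revenue is at most $W(x)$.

## 4 Warmup: ROI Constraints and Unlimited Budget

We first consider one agent with only an ROI constraint, and drop the subscripts.

**Example 4.1.** All goods have value $1$. One unit is offered at price $1-s$, and an unlimited supply at price $1+z$. The optimum is $1+s/z$, and any bid below $1+z$ obtains at most $1$. An agent that needs a fraction $c$ of its optimum must therefore bid at least $1+z$ whenever $z<\frac{c}{1-c}s$. So a discount of $s$ can force the bid up by more than $s$ precisely when $c>1/2$.

To avoid such amplification, we replace the payment $p$ by the *virtual payment*
$$q=\sqrt{b\,p}.$$

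**Lemma 4.2.** Let a bid $b$ against a price $d$ produce the outcome $(x,p,q)$.

(a) We have $p\le q\le bx$, $\quad bx-p\le2(bx-q)$, $\quad$ and $\quad q-p\le bx/4$.

(b) Let $h\ge0$, and let the bid $b'=e^hb$ against a price $d'\in[e^{-h}d,e^hd]$ produce $(x',p',q')$. If $b\neq d$, then $x'\ge x$ and $q'-q\ge b(x'-x)$.

*Proof.* Part (a) is trivial if $x=0$. If $x=1$, it follows from $d\le b$, $\sqrt{bd}\le(b+d)/2$ and $\sqrt{bd}\le b/4+d$.

For (b), note that $b'd'\ge bd$. If $x=1$, then $b>d$, so $b'>d'$ and $q'\ge q$. If $x=0$ and $x'=1$, then $d\ge b$, so $q'\ge\sqrt{bd}\ge b$. The remaining case is trivial. ∎

Part (b) will give convergence. To see the role of part (a), suppose the agent bids $b=av$ with $a>1$, and that its *virtual* ROI constraint is tight: $\mathbb E[q]=\mathbb E[vx]$. Every purchase rule $y$ with $\mathbb E[dy]\le\mathbb E[vy]$ then satisfies
$$(a-1)\,\mathbb E[vy]\le\mathbb E[(b-d)y]\le\mathbb E[bx-p]\le2\,\mathbb E[bx-q]=2(a-1)\,\mathbb E[vx].$$
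The agent thus obtains half of its optimum.

## 5 Bidding under ROI and Budget Constraints

The agents share an accuracy $\varepsilon\le1/(4H)$ and the numbers $H$, $T$ and $n$. Any upper bound on the number of agents may serve as $n$. Set
$$\ell=-\ln(4H),\quad\lambda=\frac{20H}{\varepsilon},\quad\eta=\frac1{3\lambda},\quad\Delta=\frac{\varepsilon^2}{n+2},\quad\delta=\frac{\Delta}{8\lambda},\quad\zeta=\frac{\varepsilon\delta}2 .$$
Rounds are grouped into *batches* of $M$ rounds. Batches are grouped into *stages* $0,1,2,\dots$ of $L$ batches, where
$$M=\big\lceil2H^2\zeta^{-2}\ln(6nT^2)\big\rceil,\qquad L=1+\big\lceil(\eta\varepsilon)^{-1}\ln(4H/\delta)\big\rceil .$$

Agent $k$ keeps a log-multiplier $u$ in $I_k=[\ell,\ln\gamma_k]$, an interval of length at most $2H$. Given an average value $V$ and an average cost $Z$, it measures its room to raise $u$ by
$$g_k(u;V,Z)=\min\big\{\rho_k-Z-\varepsilon(u-\ell),\ \ V-Z-\psi(u),\ \ \ln\gamma_k-u\big\}-\varepsilon^2. \tag{5.1}$$
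Here $\psi(u)=\varepsilon u$ for $u\ge0$ and $\psi(u)=2\lambda u$ for $u<0$. The three terms are regularized slacks in the budget, ROI and bid constraints.

> **Algorithm 1 (for agent $k$).** Start with $u=\ell$, *undamped*. In each batch:
>
> 1. In every round $t$, draw $\xi_t$ uniformly from $[0,1]$, set $w_t=e^{-\varepsilon\xi_t}v_{k,t}$, and bid $b_t=e^uw_t$.
> 2. Compute the batch averages $\hat V,\hat P,\hat Q$ of $w_tx_t$, $p_t$ and $q_t=\sqrt{b_tp_t}$.
> 3. In stage $0$, update $u\leftarrow u+\eta\,g_k(u;\hat V,\hat P)$.
> 4. In stage $j\ge1$, if the agent is undamped and $|g_k(u;\hat V,\hat P)|\le\min\{j,n+2\}\,\Delta$, leave $u$ unchanged. Otherwise become *damped* permanently and update $u\leftarrow u+\eta\,g_k(u;\hat V,\hat Q)$.

The agent first learns with true payments. It keeps the resulting multiplier for as long as that multiplier remains nearly optimal, and otherwise moves to virtual payments. The next two lemmas are proved in Appendix A.

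**Lemma 5.1.** If $u\in I_k$, $V\in[0,1]$ and $0\le Z\le e^uV$, then $u+\eta\,g_k(u;V,Z)\in I_k$.

**Lemma 5.2.** For every sequence of values and prices, even an adversarial one, Algorithm 1 satisfies the bid, ROI and budget constraints.

### 5.1 Individual and Aggregate Guarantees

**Theorem 5.3.** There are constants $\varepsilon_0,C_0>0$, depending only on $H$, such that the following holds. Let $\varepsilon\le\varepsilon_0$ and $T\ge\max\{3,\,C_0n^3\varepsilon^{-12}\ln^2T\}$. Fix any distribution $F$, and let all agents run Algorithm 1. With probability at least $1-1/T$:

(a) *Convergence.* There is a vector $u^*$, which may depend on the run, such that after round $\varepsilon^2T$ each agent $k$ has its log-multiplier within $\varepsilon^3$ of $u_k^*$. In these rounds, agents with $\rho_k=\infty$ bid at least $e^{-2\varepsilon}v_{k,t}$.

(b) *Individual value.* Every agent $k$ has
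$$\mathrm{Val}_k\ge\tfrac12\,\mathrm{OPT}_k(2\varepsilon)-O(\varepsilon T).$$
The factor $\frac12$ improves to $\frac45$ if $\gamma_k=1$, and to $1$ in the stationary environment.

(c) *Liquid welfare.* If all reserves are zero, then $W(x)\ge\frac12W^*-O(n\varepsilon T)$.

**Remark 5.4.** The smallest admissible $\varepsilon$ is $\tilde O(n^{1/4}T^{-1/12})$. Appendix B removes the markup for Lipschitz distributions, and extends the factor $4/5$ to quasi-linear utility.

**Proof intuition.** Compare two multiplier profiles, and take the agent whose log-multiplier differs most. By Lemma 4.2(b), its update pushes the two profiles together. The damped agents therefore follow a contraction while the others hold still.

A late switch to the damped state would be harmful, because the benchmark could move its spending between the two price regimes. The growing tolerance in Step 4 prevents this: once a stage passes without a switch, no switch occurs again. At the limit some constraint of each agent is tight, and we argue as in Section 4.

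### 5.2 Optimality of the Individual Guarantee

A *bidding system* is a randomized procedure that controls all agents. It receives $\varepsilon$, $T$ and the full instance, with $F$ given as a finite table. Before each round it sees the whole history and chooses, for each agent, a function from that agent's own value to a bid that obeys the bid constraint. It may also break ties. It is *efficient* if it runs in time polynomial in $T$ and the instance size.

**Definition 5.5.** A bidding system has *self-play ratio $c$* if, for every $\varepsilon>0$ and every $T\ge\mathrm{poly}(\text{instance size},1/\varepsilon)$, the following event has probability at least $2/3$. All agents satisfy their constraints, and
$$\mathrm{Val}_k\ge c\cdot\mathrm{OPT}_k(\varepsilon)-\varepsilon T\qquad\text{for all }k.$$
The system *does not underbid* if, on this event, each agent with $\rho_k=\infty$ bids at least $e^{-\varepsilon}v_{k,t}$ in all but $\varepsilon T$ rounds.

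For an agent without a budget, raising a bid up to the value can only add value and ROI slack. The algorithm of Lucier et al. does not underbid. By Theorem 5.3, with $\varepsilon$ rescaled by a constant, Algorithm 1 has self-play ratio $1/2$ and does not underbid.

**Theorem 5.6.** Fix $c\in(1/2,1]$. Suppose that either

(i) some efficient bidding system has self-play ratio $c$ in auctions with reserves, or

(ii) some efficient bidding system that does not underbid has self-play ratio $c$ in auctions without reserves.

Then every problem in PPAD has a randomized polynomial-time algorithm. This holds even for instances with no budgets and with $\gamma_k\le2$.

**Proof intuition.** Example 4.1 is an inverter with gain $c/(1-c)>1$. We make many small copies of it, which compete for one shared output good. If their inputs are cheap and the output good is attainable in even a small fraction of rounds, each copy must win a share of it. These shares exceed the supply, so the highest bid must be near its maximum almost always. If the inputs are expensive, the copies cannot afford the output good, and their highest bid is usually low.

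## 6 Proof of Theorem 5.3 (Self-Play Guarantees)

All norms are $\ell_\infty$ norms. For $u\in\mathbb R^n$, consider one round in which each agent $j$ bids $e^{u_j}w_j$. Let $V_k(u)$, $P_k(u)$ and $Q_k(u)$ be the expectations of $w_kx_k$, $p_k$ and $q_k$. Ties do not affect them: if $v_k>0$ then $b_k\ne d_k$ almost surely, and if $v_k=0$ all three quantities vanish. Define
$$G_k^P(u)=g_k\big(u_k;V_k(u),P_k(u)\big),\qquad G_k^Q(u)=g_k\big(u_k;V_k(u),Q_k(u)\big).$$

**Step 1: Damped agents follow a contraction.** Let $U=\{u:u_j\le\ln(2H)\text{ for all }j\}$. We compare two profiles $u,u'\in U$ on the same good and with the same perturbations. If $h=\|u-u'\|$, the two prices faced by any agent satisfy
$$e^{-h}d\le d'\le e^hd. \tag{6.1}$$

**Lemma 6.1.** On $U$, the functions $V_k,P_k,Q_k$ are $(\lambda/2)$-Lipschitz. Hence $G_k^P$ and $G_k^Q$ are $3\lambda$-Lipschitz.

*Proof.* Assume $v_k>0$. The allocation of agent $k$ differs between the profiles only if $|\ln b-\ln d|\le2h$. Given everything except the agent's own perturbation, $\ln b$ is uniform on an interval of length $\varepsilon$. So this event has probability at most $4h/\varepsilon$, and on it each quantity changes by at most $2H$.

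If the agent wins under both profiles, each quantity is at most $2H$ and changes by a factor of at most $e^h$. It therefore changes by at most $2Hh$. The total is at most $8Hh/\varepsilon+2Hh\le\lambda h/2$. The last claim follows since $\psi$ is $2\lambda$-Lipschitz. ∎

**Lemma 6.2.** Let $u,u'\in U$ satisfy $u_k'-u_k=\|u'-u\|=h$. Then
$$G_k^Q(u')\le G_k^Q(u)-\varepsilon h.$$
With a single agent, the same holds for $G_k^P$.

*Proof.* We show that each term of the minimum in (5.1) falls by at least $\varepsilon h$. This is clear for the third term. By (6.1) and Lemma 4.2(b), $q'-q\ge b(x'-x)\ge0$. Hence $Q_k(u')\ge Q_k(u)$, which handles the first term.

For the second term there are three cases.

- If $u_k\ge0$, then $b\ge w$, so $wx'-q'\le wx-q$. Thus $V_k-Q_k$ does not increase, while $\psi$ increases by $\varepsilon h$.
- If $u_k'\le0$, then $V_k-Q_k$ increases by at most $\lambda h$ by Lemma 6.1, while $\psi$ increases by $2\lambda h$.
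- Otherwise, split the segment from $u$ to $u'$ where coordinate $k$ is zero. Both pieces satisfy the hypothesis, and the two bounds add.

With a single agent, $d'=d$, and any newly won good costs $d\ge b$. So $p'-p\ge b(x'-x)\ge0$, and the same proof applies to $P_k$. ∎

**Lemma 6.3.** Fix a set $\mathcal D$ of agents, and fix $u_j\in I_j$ for $j\notin\mathcal D$. The map $\Phi_k(u)=u_k+\eta G_k^Q(u)$, $k\in\mathcal D$, is a $(1-\eta\varepsilon)$-contraction of $\prod_{k\in\mathcal D}I_k$ into itself. With a single agent, the same holds with $G^P$ in place of $G^Q$.

*Proof.* The box is preserved by Lemmas 4.2(a) and 5.1. By subdividing segments, it suffices to treat $h=\|u-u'\|\le\ln2$. Let $u''\in U$ be $u'$ with coordinate $k$ raised to $u_k+h$. Since $3\lambda\eta=1$, Lemma 6.1 shows that $\Phi_k$ is nondecreasing in coordinate $k$ on $U$. By Lemma 6.2,
$$\Phi_k(u')\le\Phi_k(u'')\le\Phi_k(u)+(1-\eta\varepsilon)h.$$
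Exchanging $u$ and $u'$ completes the proof. ∎

**Step 2: The multipliers converge.** Let $\mathcal E$ be the event that in every complete batch, every agent's averages $\hat V,\hat P,\hat Q$ are within $\zeta/2$ of their expectations at the current profile. The summands lie in $[0,H]$. By Hoeffding's inequality and a union bound,
$$\Pr[\mathcal E]\ge1-6nT\,e^{-M\zeta^2/(2H^2)}\ge1-1/T.$$
We assume $\mathcal E$ from now on. Each value of $g_k$ computed by the algorithm is then within $\zeta$ of the corresponding $G_k^P$ or $G_k^Q$.

Let $T_0=(n+2)LM=O(n^3\varepsilon^{-10}\ln^2T)$. For $C_0$ large enough, $T_0\le\varepsilon^2T$.

**Lemma 6.4.** There are a set $\mathcal D$ and a profile $u^*\in\prod_kI_k$ such that $\|u-u^*\|\le\delta$ in all rounds after $T_0$, and
$$G_k^Q(u^*)=0\ \text{ for }k\in\mathcal D,\qquad|G_k^P(u^*)|\le\varepsilon^2\ \text{ for }k\notin\mathcal D.$$
With a single agent, $\mathcal D$ is empty.

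*Proof.* Each agent becomes damped at most once. So there is a stage $j\in\{1,\dots,n+1\}$ in which no agent does. Let $\mathcal D$ be the set of agents that are already damped in that stage. Let $u^*$ consist of the multipliers held by the other agents, together with the fixed point from Lemma 6.3.

As long as no further agent becomes damped, each update $u\mapsto u^{\rm new}$ satisfies
$$\|u^{\rm new}-u^*\|\le(1-\eta\varepsilon)\|u-u^*\|+\eta\zeta.$$
After $i\ge L-1$ updates, the distance is at most $2H(1-\eta\varepsilon)^i+\zeta/\varepsilon\le\delta$.

Within this distance, the test statistic $g_k(u_k;\hat V,\hat P)$ differs from $G_k^P(u^*)$ by at most $\zeta+3\lambda\delta\le\Delta/2$. Each $k\notin\mathcal D$ passed the test in the last batch of stage $j$, so
$$|G_k^P(u^*)|\le(j+\tfrac12)\Delta\le\varepsilon^2.$$
By induction over later batches, its statistic is at most $(j+1)\Delta$ in absolute value. This is within the tolerance of every later stage, so no further agent becomes damped.

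With a single agent, the same recursion applied to stage $0$ ends within $\delta$ of a zero of $G^P$. All later statistics are at most $\Delta/2$ in absolute value, so the agent stays undamped. ∎

**Step 3: Some constraint of each agent is tight.** Fix an agent and drop its subscript. Let $a=e^{u^*}\in[1/(4H),\gamma]$, and let $a_t$ be its multiplier $e^u$ in round $t$. Let $\bar V,\bar P,\bar Q$ be the averages of $w_tx_t$, $p_t$ and $q_t$ over all $T$ rounds.

At most $2\varepsilon^2T$ rounds lie among the first $T_0$ or in an incomplete batch. By $\mathcal E$ and Lemmas 6.1 and 6.4, the three averages are within $O(\varepsilon^2)$ of their expectations at the limit profile. Likewise, $\frac1T\sum_t|a_t-a|=O(\varepsilon^2)$.

Put $(\bar Z,\theta)=(\bar Q,2)$ if the agent is in $\mathcal D$, and $(\bar Z,\theta)=(\bar P,1)$ otherwise. Averaging Lemma 4.2(a) gives
$$\bar Z\le a\bar V+O(\varepsilon^2), \tag{6.2}$$
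$$a\bar V-\bar P\le\theta\,(a\bar V-\bar Z)+O(\varepsilon^2), \tag{6.3}$$
$$\bar Z-\bar P\le(\theta-1)\,a\bar V/4+O(\varepsilon^2). \tag{6.4}$$

By Lemma 6.4, $g(u^*;\bar V,\bar Z)\le O(\varepsilon^2)$. Write $u^+=\max\{u^*,0\}$. Depending on which term attains the minimum in (5.1), one of the following holds.

- **Budget case:** $\rho-\bar Z\le O(\varepsilon)$.
- **ROI case:** $\bar V-\bar Z\le\varepsilon u^++O(\varepsilon^2)$ and $u^*\ge-O(\varepsilon^2)$.
- **Bid case:** $u^*\ge\ln\gamma-O(\varepsilon^2)$.

To justify the lower bound on $u^*$ in the ROI case, suppose $u^*<0$. Then $\bar V-\bar Z+2\lambda|u^*|\le O(\varepsilon^2)$, while (6.2) gives $\bar V-\bar Z\ge-O(\varepsilon^2)$.

If $\rho=\infty$, the budget case is impossible, so $u^*\ge-O(\varepsilon^2)$. Since $w_t\ge e^{-\varepsilon}v_t$ and $\delta\le\varepsilon^3$, this and Lemma 6.4 prove part (a).

**Step 4: Individual value.** Let $y$ be feasible for $\mathrm{OPT}(2\varepsilon)$, and let $\bar Y$ and $\bar D$ be the averages of $w_ty_t$ and $d_ty_t$. Feasibility gives $\bar D\le\rho$ and $\bar D\le e^{-\varepsilon}\bar Y$. In every round, $(b_t-d_t)y_t\le(b_t-d_t)x_t$. Hence
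$$a\bar Y-\bar D\le a\bar V-\bar P+O(\varepsilon^2). \tag{6.5}$$

In the *budget case*, $\bar D\le\bar Z+O(\varepsilon)$. Combining (6.5) with (6.4) and dividing by $a$ gives
$$\bar Y\le\Big(1+\frac{\theta-1}4\Big)\bar V+O(\varepsilon).$$

In the *ROI case*, (6.5) and (6.3) give
$$(a-e^{-\varepsilon})\bar Y\le\theta(a-1)\bar V+\theta(\bar V-\bar Z)+O(\varepsilon^2)\le\theta(a-e^{-\varepsilon})\bar V+O\big(\varepsilon(u^++\varepsilon)\big).$$
For $\varepsilon_0$ small enough, $a-e^{-\varepsilon}\ge u^*+\varepsilon-\varepsilon^2/2\ge u^++\varepsilon/2$. Dividing yields $\bar Y\le\theta\bar V+O(\varepsilon)$.

In the *bid case*, every round $t>T_0$ with $v_ty_t>0$ has $d_t\le e^{-\varepsilon}\gamma w_t<b_t$. The agent wins all such rounds, so $\bar Y\le\bar V+\varepsilon^2$.

In all cases $\bar Y\le\theta\bar V+O(\varepsilon)$, and $\theta=1$ in the stationary environment. If $\gamma=1$, the ROI case implies the bid case, so $\bar Y\le\frac54\bar V+O(\varepsilon)$. Finally, $\sum_tv_ty_t\le e^\varepsilon T\bar Y$ and $\mathrm{Val}\ge T\bar V$. This proves part (b).

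**Step 5: Liquid welfare.** Let $y$ attain $W^*$. Let $A$ be the set of agents with $u_k^*\ge-\varepsilon$ and $\mathrm{Val}_k<\rho_kT$.

An agent with $u_k^*<-\varepsilon$ is in the budget case, and (6.2) gives $\mathrm{Val}_k\ge\rho_kT-O(\varepsilon T)$. Therefore $W_k(y)\le W_k(x)+O(\varepsilon T)$ for every $k\notin A$.

In a round $t>T_0$, consider an agent $i\in A$ with the highest value in $A$. Either it wins, or the winner pays at least its bid, which is at least $e^{-3\varepsilon}v_{i,t}$. Thus
$$\sum_{k\in A}v_{k,t}y_{k,t}\le\sum_{k\in A}v_{k,t}x_{k,t}+\sum_kp_{k,t}+3\varepsilon.$$
Sum over these rounds, and use $W_k(x)=\mathrm{Val}_k$ for $k\in A$. The first $T_0$ rounds contribute at most $\varepsilon^2T$, and revenue is at most $W(x)$ by Lemma 5.2. We obtain $W^*\le2W(x)+O(n\varepsilon T)$, which is part (c). ∎

## 7 Proof of Theorem 5.6 (Optimality)

We reduce from Pure-Circuit. An instance consists of nodes and gates, and each node is the output of exactly one gate. A solution assigns $0$, $1$ or $\bot$ to each node so that the following hold.

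- A NOR gate has two inputs and one output. The output is $1$ if both inputs are $0$, and is $0$ if some input is $1$.
- A PURIFY gate has one input and two outputs. At least one output is in $\{0,1\}$. If the input is in $\{0,1\}$, both outputs equal it.

Finding a solution is PPAD-complete (Deligkas et al., 2024).

**Step 1: The market.** We first fix constants that depend only on $c$. Choose $\kappa\le(2c-1)/10$ with $1/\kappa$ a positive integer, and put $z_i=\kappa(1+\kappa)^{-i}$. Choose odd integers $i_1<i_2$, and then $\tau$ with $1/\tau$ a positive integer, such that
$$z_{i_1}\le\kappa/4,\qquad z_{i_2}\le\kappa^4z_{i_1},\qquad4\tau\le\kappa^4z_{i_2}.$$

The market has finitely many goods. Each has a weight and arrives with probability proportional to that weight. Unspecified values and reserves are zero. For readability we use values up to $2$; halving all values and reserves restores the normalization.

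A *team* $S$ has a *scale* $z(S)\in\{z_0,\dots,z_{i_2}\}$ and two *input teams*, which may coincide but differ from $S$. It consists of $N=1/(\kappa\tau)$ agents with no budget and with $\gamma=1+z(S)-\tau$. It comes with two kinds of goods.

- **Private goods.** For each member $k$ and each of the two inputs $S'$, there is a good of weight $\tau/2$. Its value is $1+z(S')$ for $k$, and $1$ for every member of $S'$.
- **The output good.** It has weight $1$, and value $1$ for every member of $S$.

Let $f(S)=1+\kappa z(S)$ be the *floor* of the team. The two settings of the theorem differ only as follows.

- In setting (i), members of $S$ have reserve $f(S)$ on their output good and reserve $2$ on the private goods of other teams.
- In setting (ii), each team has one extra *floor agent*, with $\gamma=1$, no budget, and value $f(S)$ for the output good.

A *chain of depth $i$* is a sequence of teams with scales $z_i,z_{i-1},\dots,z_0$. Each team after the first has its predecessor as both inputs. We create one chain for each node, and the last team of the chain *represents* the node. The inputs of the first team are set as follows.

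- The output of a NOR gate has a chain of even depth $i_1+1$. Its inputs are the teams representing the gate's two input nodes.
- The outputs of a PURIFY gate have chains of odd depths $i_1$ and $i_2$. Each takes the team representing the gate's input node as both inputs.

The number of agents $n$ and the total weight $\Omega$ are linear in the size of the circuit.

**Step 2: Reading a run.** Simulate the bidding system on this market. Let $m_t(S)$ be the largest bid that a member of $S$ would place on value $1$ in round $t$. It is determined before the good is drawn, and it is at most $1+z(S)-\tau$. Define the team's *discount* as
$$s(S)=\frac1T\sum_t\big(1+z(S)-m_t(S)\big).$$
Let $\sigma(S)$ be the average of the discounts of its two inputs. Let $\alpha(S)$ be the fraction of rounds with $m_t(S)\le1+z(S)-2\tau$, and let $\beta(S)$ be the fraction with $m_t(S)>f(S)$.

We multiply all totals of arrivals, values and payments by $\Omega/T$. We write $o(1)$ for errors of order $n\Omega\varepsilon+\Omega\sqrt{\ln(n)/T}$, up to factors depending on $c$. Polynomially large $1/\varepsilon$ and $T$ make these errors smaller than any given constant.

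With probability at least $1/2$, the guarantee of Definition 5.5 holds together with the following consequences of Azuma's inequality.

- Each good arrives a number of times equal to its weight, up to $o(1)$.
- For each member of $S$, value minus price, summed over all arrivals of its private goods, is $\tau\sigma(S)\pm o(1)$. Here we use that a private good with input $S'$ has price $m_t(S')$ for its owner. Every summand is nonnegative.
- The output good of $S$ arrives $\alpha(S)\pm o(1)$ times in the rounds counted by $\alpha(S)$, and similarly for $\beta(S)$.

Fix such a run. It has one more property:

($\ast$) Apart from $o(1)$ arrivals, members of $S$ gain value only from their own private goods and their output good, and they pay at least $f(S)-o(1)$ for the output good.

In setting (i), the reserves enforce ($\ast$). In setting (ii), no agent underbids outside a set of $n\varepsilon T$ rounds. In every other round the floor agent bids at least $e^{-\varepsilon}f(S)$ on the output good. Also, the owner of a private good with input $S'$ bids at least $e^{-\varepsilon}(1+z(S'))>1+z(S')-\tau$ on it, and so outbids all of $S'$.

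**Step 3: Each team is an inverter.** Call $S$ *high* if $s(S)\le4\tau$, and *low* if $s(S)\ge(1-2\kappa)z(S)$. No team is both.

**Lemma 7.1.** Let $S$ be a team of scale $z$.

(a) If $\sigma(S)\ge(1-3\kappa)z$, then $S$ is high.

(b) If $\sigma(S)\le\kappa^4z$, then $S$ is low.

*Proof.* (a) Suppose that $\alpha(S)>\tau$, and fix a member $k$. Consider the following purchase in hindsight. Buy every arrival of the private goods of $k$. In the rounds counted by $\alpha(S)$, also buy a fraction $(1-4\kappa)\tau/\alpha(S)$ of each arrival of the output good.

In those rounds the output good has price at most $\max\{f(S),m_t(S)\}\le1+z-2\tau$. The private goods are priced at least $\tau$ below their value. So the bid constraint holds even after the markup. The ROI slack of the purchase is at least
$$(1-3\kappa)\tau z-(1-4\kappa)\tau z-o(1)>0.$$
The purchase is therefore feasible, and $\mathrm{OPT}_k(\varepsilon)\ge(2-4\kappa)\tau-o(1)$.

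The private goods of $k$ are worth at most $(1+\kappa)\tau+o(1)$. By the guarantee and ($\ast$), the amount of the output good that $k$ actually wins is at least
$$\big(c(2-4\kappa)-1-\kappa\big)\tau-o(1)\ge(2c-1-5\kappa)\tau-o(1)\ge5\kappa\tau-o(1).$$
The $N$ members together win at least $5-o(1)$ units, but only $1+o(1)$ units arrive. This contradiction shows that $\alpha(S)\le\tau$. Hence $s(S)\le2\tau+(1+z)\alpha(S)\le4\tau$.

(b) Add the ROI constraints of all members. Their private goods contribute slack at most $N\tau\sigma(S)+o(1)\le\kappa^3z+o(1)$. Whenever the output good arrives with $m_t(S)>f(S)$, some member wins it. By ($\ast$), the output good reduces the slack by at least $\kappa z\,\beta(S)-o(1)$, and all other goods contribute at most $o(1)$.

Therefore $\beta(S)\le\kappa^2+o(1)\le\kappa$. It follows that
$$s(S)\ge(1-\beta(S))(1-\kappa)z\ge(1-2\kappa)z.\qquad∎$$

**Step 4: Decoding.** The two states alternate along a chain. A high team has discount at most $4\tau\le\kappa^4z_{i_2}$, so its successor is low. A low team of scale $z_i$ has discount at least $(1-2\kappa)z_i\ge(1-3\kappa)z_{i-1}$, so its successor is high.

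Assign $1$ to a node if its representing team is low, $0$ if that team is high, and $\bot$ otherwise.

Consider the first team $S$ of a chain. If all inputs of its gate are $0$, then $\sigma(S)\le4\tau$, so $S$ is low. If some input is $1$, then $\sigma(S)\ge(1-2\kappa)\kappa/2\ge\kappa/4\ge z(S)$, so $S$ is high. Chains of even depth preserve the state of their first team, so every NOR gate is satisfied. Chains of odd depth reverse it, so every PURIFY gate copies an input in $\{0,1\}$.

Finally, let the input team of a PURIFY gate have an arbitrary discount $s$. If $s\ge z_{i_2}$, the chain of depth $i_2$ starts with a high team. Otherwise $s\le\kappa^4z_{i_1}$, and the chain of depth $i_1$ starts with a low team. In both cases some output lies in $\{0,1\}$.

The assignment thus solves the Pure-Circuit instance with probability at least $1/2$. It can be computed and checked in polynomial time. ∎

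## 8 Conclusions and Open Problems

Efficient autobidders can guarantee each advertiser one half of its hindsight optimum in every second-price market. In the two settings of Theorem 5.6, no larger constant is possible unless PPAD is easy. The guarantee is compatible with convergence, with exact constraint satisfaction, with vanishing regret in stationary environments, and with half of the optimal liquid welfare.

Several questions remain. With budgets alone, we do not know how far $4/5$ can be improved. Our lower bound does not cover systems that underbid in auctions without reserves, or guarantees that hold only on average over runs. It would also be valuable to bring the additive error down to order $\sqrt T$, and to treat non-truthful formats such as the generalized second-price auction.

## Appendix A: Missing Proofs from Section 5

We drop the subscript $k$.

**Proof of Lemma 5.1.** Since $g\le\ln\gamma-u$ and $\eta\le1$, the new point is at most $\ln\gamma$.

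For the lower bound, first let $u\le\ell+\ln2=-\ln(2H)$. Then $Z\le\min\{V,1/(2H)\}$. The three terms in (5.1) are at least $1/(2H)-\varepsilon$, $2\lambda\ln2$ and $\ln2$. Each exceeds $\varepsilon^2$, so $g\ge0$.

If $u>\ell+\ln2$, we use $g\ge-H-2H\varepsilon-\varepsilon^2\ge-2H$. The point moves down by at most $2H\eta=\varepsilon/30<\ln2$. ∎

**Proof of Lemma 5.2.** By Lemma 4.2(a), $0\le\hat P\le\hat Q\le e^u\hat V$. Lemma 5.1 then keeps $u$ in $[\ell,\ln\gamma]$, so the bid constraint holds.

Every step satisfies $u^{\rm new}\le u+\eta\big(g(u;\hat V,\hat P)+\varepsilon^2\big)$. For a damped step this follows from $\hat Q\ge\hat P$. For a step that leaves $u$ unchanged, it follows because the tolerance is at most $\varepsilon^2$. Since $u\ge\ell$ and $u-\eta\psi(u)\le\max\{u,0\}$, we get
$$u^{\rm new}\le u+\eta(\rho-\hat P),\qquad u^{\rm new}\le\max\{u,0\}+\eta(\hat V-\hat P). \tag{A.1}$$

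Let $\Sigma^B=\frac1M\sum(\rho-p_t)$ and $\Sigma^R=\frac1M\sum(v_tx_t-p_t)$, summed over the rounds so far. We show by induction that both remain nonnegative, and that at the start of each batch
$$\eta\Sigma^B\ge u-\ell,\qquad\eta\Sigma^R\ge\max\{u,0\}. \tag{A.2}$$
This holds initially. Suppose it holds at the start of a batch, which may be incomplete.

- If $u\le\ell+\ln2$, no payment exceeds $\rho$. Otherwise $\Sigma^B\ge(\ln2)/\eta\ge H$, and the batch lowers $\Sigma^B$ by at most $H$.
- In each round, $p_t-v_tx_t\le\max\{e^u-1,0\}\le H\max\{u,0\}$. So the batch lowers $\Sigma^R$ by at most $H\max\{u,0\}\le\Sigma^R$.

Both sums therefore stay nonnegative throughout the batch. Together with (A.1) and $w_t\le v_t$, this gives (A.2) for the next batch. ∎

## Appendix B: Two Extensions

**Removing the markup.** Suppose there is a constant $\Lambda\ge1$ with the following property. Whenever the other agents bid fixed multiples of their values,
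$$\mathbb E\big[v_k\mathbf 1\{\ln(d_k/v_k)\in J\}\big]\le\Lambda|J|\qquad\text{for every agent }k\text{ and interval }J.$$
That is, an agent's expected value is Lipschitz in its own log-multiplier. We claim that, in the setting of Theorem 5.3, with probability at least $1-1/T$ every agent has
$$\mathrm{OPT}_k(0)\le\mathrm{OPT}_k(2\varepsilon)+O(\Lambda\sqrt\varepsilon\,T).$$

Start from an optimal purchase with no markup. Delete the rounds in which $\ln(d_t/v_t)$ lies in $[-2\varepsilon,\sqrt\varepsilon]$ or in $[\ln\gamma-2\varepsilon,\ln\gamma]$. By the assumption and Azuma's inequality, this loses value $O(\Lambda\sqrt\varepsilon\,T)$. At the marked-up prices, the remaining purchase obeys the bid constraint and violates the ROI constraint by at most $O(\varepsilon T)$.

Each remaining round has either $e^{2\varepsilon}d_t\le v_t$ or $d_t\ge(1+\sqrt\varepsilon)v_t$. Delete rounds of the second kind, fractionally, until the ROI constraint holds. Each unit of deleted value restores at least $\sqrt\varepsilon$ of slack, so the loss is $O(\sqrt\varepsilon\,T)$. Finally, scale the purchase by $e^{-2\varepsilon}$ to restore the budget constraint.

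**Quasi-linear utility.** Let $\gamma=1$, and suppose the agent's objective is $\sum_t(v_tx_t-p_t)$. A utility-maximizing purchase $y$ at the marked-up prices buys no good above its value. It is therefore feasible for $\mathrm{OPT}(2\varepsilon)$, and Step 4 of Section 6 applies to it.

In the bid case, the agent wins every good of positive value that $y$ buys after round $T_0$, and it never pays more than $w_t$. So $\bar Y-\bar D\le\bar V-\bar P+\varepsilon^2$.

In the budget case, $a\le1$, and (6.5) and (6.4) give
$$\bar Y-\bar D\le\bar V-\bar P+\Big(\frac1a-1\Big)(\bar D-\bar P)+O(\varepsilon^2)\le\bar V-\bar P+\frac{(1-a)\bar V}4+O(\varepsilon).$$
By (6.2), $(1-a)\bar V\le\bar V-\bar P+O(\varepsilon^2)$. Hence the agent obtains $4/5$ of its optimal utility in hindsight, up to an additive $O(\varepsilon T)$.
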